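\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}

\newcommand{\g}{{\mathfrak g}}
\newcommand{\p}{{\mathfrak p}}
\newcommand{\q}{{\mathfrak q}}
\newcommand{\fa}{{\mathfrak a}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cU}{{\mathcal U}}
\newcommand{\bx}{{\mathbf x}}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\ga}{\gamma}
\newcommand{\la}{\lambda}
\newcommand{\ep}{\epsilon}
\newcommand{\tQ}{{\widetilde Q}}
\newcommand{\dlog}{\operatorname{dlog}}

\numberwithin{equation}{section}

\begin{document}
\title{$Q$-systems generate their cluster algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

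\begin{abstract}
The cluster variables associated with a $Q$-system become polynomials
in the initial data when the Kirillov--Reshetikhin boundary condition
is imposed \cite{Ke,DFK}. We prove a polynomiality theorem which
needs no boundary condition. For any simple Lie algebra, every element
of the upper cluster algebra is a polynomial with integer coefficients
in the solutions of the $Q$-system over $h^\vee$ units of time, where
$h^\vee$ is the dual Coxeter number. This bound is optimal. The same
holds for the twisted $Q$-systems other than $A_{2r}^{(2)}$.
\end{abstract}

\maketitle

\section{Introduction}
The $Q$-system of a simple Lie algebra $\g$ of rank $r$ is a recursion
in $k$ for variables $Q_{\al,k}$, where $\al$ is a simple root. With
the boundary condition $Q_{\al,0}=1$ it is solved by the characters of
the Kirillov--Reshetikhin (KR) modules \cite{Nakajima,Hernandez}.

Kedem \cite{Ke} showed that for simply-laced $\g$, suitably normalized
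solutions $\tQ_{\al,k}$ are cluster variables in a cluster algebra of
rank $2r$. She also showed that under the boundary condition they are
polynomials in the $Q_{\al,1}$, a property which she called the strong
Laurent phenomenon. Di Francesco and Kedem \cite{DFK} constructed the
cluster algebra for all simple $\g$, and extended this property to all
of its cluster variables. The cluster algebras of the twisted systems
are due to Williams \cite{Wil}.

Except in rank one, there are many cluster variables other than the
$\tQ_{\al,k}$. We show here that they are all polynomials in the
$\tQ_{\al,k}$, before any specialization is made. Let $\cA$ be the
cluster algebra and $\cU$ the upper cluster algebra. Our main result,
Theorem \ref{main}, is that
\begin{equation}\label{intro}
\cA=\cU=\Z\big[\,\tQ_{\al,k}\ :\ \al\in I_r,\ 0\le k\le t_\al h^\vee+1\,\big],
\end{equation}
and that none of the $r$ upper limits can be lowered. Here
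$t_\al\in\{1,2,3\}$, and $t_\al=1$ in the simply-laced case. The
strong Laurent phenomenon is a specialization of \eqref{intro}. If the
range is translated to $-t_\al h^\vee\le k\le 1$, the boundary
condition turns every generator except the $\tQ_{\al,1}$ into a
constant.

The closest earlier result known to us concerns type $A_r$. There the
$Q_{\al,k}$ are Hankel determinants, and the cluster algebra with two
frozen variables added is the coordinate ring of a unipotent cell. It
is generated by $2r+2$ consecutive $Q_{1,k}$ and the inverses of the
frozen variables, see \cite{GLS,CW}. In this case \eqref{intro} lowers
the number of values of $k$ to $r+3$. Our proof is uniform in the type
and uses no determinantal formula.

Section 2 recalls the $Q$-systems and their cluster algebras, and
derives the form of the general solution from the known relation
between KR-modules and Demazure modules. In Section 3 we study the
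growth of the solutions, then their zeros, and deduce \eqref{intro}.

\section{Background}
\subsection{$Q$-systems}
Let $\widehat\g$ be an affine Lie algebra not of type $A_{2r}^{(2)}$,
and write $h=h^\vee$ for its dual Coxeter number. Let $\g$ be the
simple Lie algebra obtained by removing the node $0$. It has simple
roots $I=I_r$, fundamental weights $\omega_\al$, weight lattice $P$ and
Weyl group $W$. We write $\al\sim\be$ for adjacent nodes, and
$\al^*=-w_0\al$.

If $\widehat\g$ is untwisted, let $C_{\al\be}=2(\al,\be)/(\al,\al)$ and
$t_\al=2/(\al,\al)$, where long roots have square length $2$. If
$\widehat\g$ is twisted, let $C_{\al\be}=2(\al,\be)/(\be,\be)$ and
$t_\al=1$. In both cases, with $\la_\al=t_\al\omega_\al$,
\begin{equation}\label{roots}
t_\al\,\al=\sum_\be C_{\al\be}\la_\be .
\end{equation}

It is convenient to index the variables by the time $k/t_\al$. Let
$d_\al=1/t_\al$ and $\Z_\al=d_\al\Z$, and put
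$Q_\al(\tau)=Q_{\al,t_\al\tau}$ for $\tau\in\Z_\al$. The word {\em
variable}, used alone, refers to one of these. The {\em support} of
$Q_\al(\tau)$ is the open interval $(\tau-d_\al,\tau+d_\al)$. At
intermediate times we use the formal interpolation
$$Q_\al(\tau+sd_\al)=Q_\al(\tau)^{1-s}Q_\al(\tau+d_\al)^s,\qquad 0\le s\le1.$$
The $Q$-system with coefficients $y_\al$ consists of the relations
\begin{equation}\label{Qsys}
E_\al(\tau):\quad
Q_\al(\tau+d_\al)\,Q_\al(\tau-d_\al)=Q_\al(\tau)^2+y_\al M_\al(\tau)
\qquad(\tau\in\Z_\al),
\end{equation}
where $M_\al(\tau)=\prod_{\be\sim\al}Q_\be(\tau)^{-C_{\al\be}}$. If
$\al\sim\be$ and $t_\al>t_\be$, then $-C_{\al\be}=t_\al/t_\be$. Hence
$M_\al(\tau)$ is an ordinary monomial. It contains exactly those
variables at the neighbors of $\al$ whose support contains $\tau$. The
usual $Q$-system is the case $y_\al=-1$. The normalized system of
\cite{Ke,DFK}, whose solutions are denoted by $\tQ$, is the case
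$y_\al=1$.

For real $\tau$, let $\bx(\tau)$ be the set of the $2r$ variables whose
support contains all times slightly greater than $\tau$. As time passes
through $\tau$, the relations $E_\al(\tau)$ replace $Q_\al(\tau-d_\al)$
by $Q_\al(\tau+d_\al)$, and their right hand sides involve only
variables which are kept. We take the $y_\al$ and $\bx(0)$ to be
indeterminates. Then each $\bx(\tau)$ freely generates the field
$K=\Q(y,\bx(0))$ over $\Q(y)$, and no variable is zero. Integer
translations of time and the reflection $\tau\mapsto-\tau$ act as
automorphisms of $K$.

\begin{defn}
The ring $R\subset K$ is generated by the $y_\al^{\pm1}$ and all the
variables. The rings $R^+$ and $R^-$ are defined in the same way, for
the systems with all $y_\al=1$ and all $y_\al=-1$ respectively.
\end{defn}

These rings are related by the rescaling used in \cite{Ke}. Let
$\ep_\al$ be new indeterminates. Multiplying the variables of $R^\pm$ at
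each node $\al$ by $\ep_\al$ gives a solution of \eqref{Qsys} with
$y_\al=\pm\prod_\be\ep_\be^{C_{\al\be}}$. Since $C$ is invertible,
$\Z[\ep^{\pm1}]$ is free over $\Z[y^{\pm1}]$ with a finite basis of
monomials. This basis stays linearly independent over $K$, and
\begin{equation}\label{rescale}
R^\pm[\ep^{\pm1}]=R\otimes_{\Z[y^{\pm1}]}\Z[\ep^{\pm1}].
\end{equation}

\subsection{The cluster algebra}
We use the following result of \cite{Ke}, \cite[Section 3]{DFK} and
\cite{Wil}. There is a cluster algebra $\cA$ of rank $2r$, without
coefficients, in which every $\tQ_\al(\tau)$ is a cluster variable. For
each even $n\ge0$ the set $\bx(n)$ is a cluster. In this cluster the
mutations of the variables $\tQ_\al(n+d_\al)$ commute, and they are
given by the relations $E_\al(n)$.

We regard $\cA$ as a ring over $\Z$. The upper cluster algebra $\cU$ is
the ring of rational functions which are Laurent polynomials over $\Z$
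in every cluster. By the Laurent phenomenon \cite{FZ},
$R^+\subset\cA\subset\cU$. The next lemma is a standard argument, see
\cite{BFZ}.

\begin{lemma}\label{chart}
For even $n\ge 0$ we have
$\cU\subset\Z[\tQ_\al(n)^{\pm1},\tQ_\al(n\pm d_\al):\al\in I]$.
\end{lemma}
\begin{proof}
Write $f\in\cU$ as $\sum_m f_m\prod_\al\tQ_\al(n+d_\al)^{m_\al}$, where
the $f_m$ are Laurent polynomials in the $\tQ_\al(n)$. Fix $m$, and
mutate the variables $\tQ_\al(n+d_\al)$ with $m_\al<0$. Since $f$ is
Laurent in the new cluster, $f_m$ is divisible by
$\prod_{m_\al<0}(\tQ_\al(n)^2+M_\al(n))^{-m_\al}$. So each term of $f$
lies in the given ring.
\end{proof}

By \eqref{rescale} it follows that
$R\subset\Z[y_\al^{\pm1},Q_\al(0)^{\pm1},Q_\al(\pm d_\al)]$, and
similarly for $R^-$. The $E_\al(0)$ are defining relations of this
larger ring. Hence there is a homomorphism $\kappa$ from $R$, and also
from $R^-$, to a polynomial ring $\Z[z_\al:\al\in I]$, with
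$$
\kappa(y_\al)=-1,\quad \kappa Q_\al(-d_\al)=0,\quad
\kappa Q_\al(0)=1,\quad \kappa Q_\al(d_\al)=z_\al .
$$
This is the KR boundary condition, and the existence of $\kappa$ is the
polynomiality property of \cite{Ke,DFK}.

\subsection{Characters and the general solution}
Identify $z_\al$ with the $\g$-character of the fundamental KR-module
with highest weight $\omega_\al$. By triangularity, $\Z[z]=\Z[P]^W$.
Let $\mathsf t_\mu$ denote the translation by $\mu$ in the extended
affine Weyl group of $\widehat\g$.

\begin{thm}\label{demazure}
For each integer $k\ge1$, $\kappa Q_\al(k)$ is the $\g$-character of the
Demazure module $V_{\mathsf t_{w_0\la_\al}}(k\Lambda_0)$. The weights of
this module lie in the convex hull of $kW\la_\al$, and $k\la_\al$ has
multiplicity one.
\end{thm}

This theorem is known. In the untwisted case, the KR-characters solve
the $Q$-system \cite{Nakajima,Hernandez}, the graded limits of the
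KR-modules are the KR-modules of the current algebra
\cite[Theorem B]{Naoi}, and those of highest weight $k\la_\al$ are the
stated Demazure modules \cite[Theorem B]{FL}. See also
\cite[Section 5]{CV}. The twisted case is in \cite[Section 7]{KV}.

Let $\Q(P)$ be the fraction field of $\Z[P]$. Linear recursions of the
following kind were studied in \cite{LeeLin}, and the first product in
\eqref{extreme} is the one conjectured in \cite{MY} for limits of
normalized characters.

\begin{lemma}\label{exponential}
There are finite sets $\Pi_\al\subset P$, contained in the convex hull
of $W\la_\al$, and nonzero $c_{\al,\mu}\in\Q(P)$ with
$c_{\al,w\mu}=wc_{\al,\mu}$ for $w\in W$, such that
\begin{equation}\label{expsum}
\kappa Q_\al(k)=\sum_{\mu\in\Pi_\al}c_{\al,\mu}e^{k\mu}
\end{equation}
for all integers $k\ge1$. Moreover,
\begin{equation}\label{extreme}
c_{\al,\la_\al}=\prod_{\be\in\Phi_\al}(1-e^{-\be})^{-1},\qquad
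c_{\al^*,-\la_\al}=\prod_{\be\in\Phi_\al}(1-e^{\be})^{-1},
\end{equation}
where $\Phi_\al$ is a multiset of positive roots $\be\ge\al$ whose sum
is $h\la_\al$.
\end{lemma}
\begin{proof}
Consider the node $\al^*$. Write $\mathsf t_{-\la_\al}=w\pi$, where $w$
is in the affine Weyl group and $\pi$ is a diagram automorphism, and
let $\Lambda=\pi\Lambda_0$. Since $\la_\al$ is dominant, $w$ is the
shortest element of its coset modulo the stabilizer of $\Lambda$. By
the Demazure character formula \cite[Theorem 8.2.9]{Kumar}, the
character of $V_w(k\Lambda)$ is obtained from $e^{k\Lambda}$ by applying
the operators
$$D_i=(1-e^{-\al_i})^{-1}+(1-e^{\al_i})^{-1}s_i$$
along a reduced word for $w$. Expand the product and set
$e^\delta=e^{\Lambda_0}=1$, where $\delta$ is the null root. No
denominator vanishes. Each subword $w'$ contributes $e^{k\mu}$ times a
coefficient independent of $k$, where $\mu$ is the finite part of the
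weight $w'\Lambda$ of $V_w(\Lambda)$. This gives \eqref{expsum}. The
equivariance follows from the $W$-invariance of the characters and the
linear independence of the sequences $(e^{k\mu})_k$.

If $w'\Lambda\equiv w\Lambda$ modulo $\delta$, the two weights are equal,
because they have the same norm and nonzero level. So only the full
word contributes to $\mu=-\la_\al$. Its coefficient is
$\prod_\ga(1-e^\ga)^{-1}$, taken over the roots $\ga>0$ with
$w^{-1}\ga<0$. These are the roots $\be+n\delta$ with $\be>0$ and
$0\le n<(\be,\la_\al)$. Their sum is
$\widehat\rho-w\widehat\rho\equiv h\la_\al$ modulo $\delta$. Let
$\Phi_\al$ be the multiset of their finite parts. This proves the second
formula in \eqref{extreme}. The first follows by exchanging $\al$ with
$\al^*$ and applying $w_0$.
\end{proof}

Let $L$ be the group ring of a second copy of $P$ over $\Q(P)$, with
basis $p^\mu$. Let $R'\subset R^-$ be the ring generated by the
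variables at integer times.

\begin{lemma}\label{general}
There is an injective homomorphism $\psi:R'\to L$ with
$$\psi Q_\al(k)=\sum_{\mu\in\Pi_\al}c_{\al,\mu}\,p^\mu e^{k\mu}\qquad(k\in\Z).$$
Furthermore, \eqref{expsum} holds for all $k\in\Z$.
\end{lemma}
\begin{proof}
Take a polynomial relation among the $Q_\al(k)$, and let
$\sum_\nu f_\nu p^\nu$ be the result of substituting the above
expressions into it. Translate the relation by a large integer $j$ and
apply $\kappa$. This gives $\sum_\nu f_\nu e^{j\nu}=0$ for all large
$j$, so all $f_\nu$ vanish. Thus $\psi$ is well defined.

Let $L'$ be the fraction field of the image. The minimal linear
recursion of the sequence $\psi Q_\al(k)$ has its coefficients in $L'$,
and its characteristic roots are the $e^\mu$ with $\mu\in\Pi_\al$. So
the $e^{\la_\al}$ are algebraic over $L'$, and hence so is all of
$\Q(P)$. Inverting a Vandermonde matrix shows the same for the
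$p^{\la_\al}$. Therefore $L'$ has transcendence degree $2r$. That of
$R'$ is at most $2r$, so $\psi$ is injective.

Finally, let $n=|\Pi_\al|$. Form the square matrix with columns
$(Q_\al(j+i))_{0\le i\le n}$ for $j=1,\dots,n$ and $j=k$. Its
determinant is zero, as one sees by applying $\psi$. After applying
$\kappa$, the first $n$ columns are a basis of the span of the vectors
$(e^{i\mu})_{0\le i\le n}$, $\mu\in\Pi_\al$, so the last column lies in
this span. Both sides of \eqref{expsum} therefore satisfy the same
reversible linear recursion on all of $\Z$.
\end{proof}

\section{$Q$-systems as generators of cluster algebras}
\subsection{Growth of solutions}
Let $u_\al$ be the solution of $\sum_\be C_{\al\be}u_\be=1$ $(\al\in I)$.
Since $C$ is of finite type, $u_\al=u_{\al^*}>0$. Given a
non-archimedean absolute value on $K$ with $|y_\al|=1$ for all $\al$,
define a continuous, piecewise linear function of real $\tau$ by
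$$
m(\tau)=\max\Big(0,\ \max_\al u_\al^{-1}\log|Q_\al(\tau)|\Big).
$$

\begin{lemma}\label{convex}
The function $m$ is convex.
\end{lemma}
\begin{proof}
It suffices to find, near each $\tau$, a linear function which lies
below $m$ and agrees with it at $\tau$. If $m(\tau)=0$, take zero.
Otherwise let $\al$ attain the maximum. We claim that $\log|Q_\al|$ is
linear near $\tau$. This is clear if $\tau\notin\Z_\al$. If
$\tau\in\Z_\al$, then
$$\log|M_\al(\tau)|\le(2u_\al-1)\,m(\tau)<\log|Q_\al(\tau)^2|,$$
so $|Q_\al(\tau+d_\al)Q_\al(\tau-d_\al)|=|Q_\al(\tau)|^2$.
\end{proof}

\begin{lemma}\label{growth}
If $m$ vanishes on an interval $[\tau_0,\tau_1]$ with
$\tau_1-\tau_0>h$, then it vanishes identically.
\end{lemma}
\begin{proof}
Extend the absolute value to $K(\ep)$. Then $|\ep_\al|=1$, so we may
rescale and assume that $y_\al=-1$. Transport the absolute value from
$R'$ to $\psi(R')$, extend it to $L$, and put $\xi(\mu)=\log|e^\mu|$.
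The diagonal action of $W$ on $L$ fixes $\psi(R')$ pointwise, so we may
assume that $\xi(\al)\ge0$ for all $\al\in I$.

Let $s=\max_\al\xi(\la_\al)/u_\al$. By Lemma \ref{general},
$m(k)\le s|k|+O(1)$ for $k\in\Z$. By convexity, all slopes of $m$ lie in
$[-s,s]$. If $s=0$ we are done.

Suppose that $s>0$, and let $\al$ attain the maximum. By \eqref{roots},
$$t_\al\xi(\al)=\sum_\be C_{\al\be}\,\xi(\la_\be)\ge s\sum_\be C_{\al\be}u_\be>0.$$
If $w\la_\al\ne\la_\al$, then $\la_\al-w\la_\al\ge\al$. So $\xi$ attains
its maximum on the convex hull of $W\la_\al$ only at $\la_\al$, and its
minimum on the convex hull of $W\la_{\al^*}$ only at $-\la_\al$. Also
$\xi$ is positive on $\Phi_\al$. By Lemma \ref{general} and
\eqref{extreme}, for large $k$,
$$
\log|Q_\al(k)\,Q_{\al^*}(-k)|
=2k\,\xi(\la_\al)+\log|c_{\al,\la_\al}c_{\al^*,-\la_\al}|
=su_\al(2k-h).
$$
The left hand side is at most
$u_\al(m(k)+m(-k))\le su_\al(2k-\tau_1+\tau_0)$. Hence
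$\tau_1-\tau_0\le h$, a contradiction.
\end{proof}

For an integer $N>h$, define the subrings
\begin{align*}
A_N&=\Z[y^{\pm1}][Q_\al(0),Q_\al(N):\al\in I],\\
R_0&=\Z[y^{\pm1}][Q_\al(\tau):\al\in I,\ 0\le\tau\le h+d_\al].
\end{align*}

\begin{cor}\label{integral}
The ring $R$ is integral over $R_0$ and over $A_N$. The $3r$ elements
$y_\al,Q_\al(0),Q_\al(N)$ are algebraically independent, and $R$ is a
finite $A_N$-module.
\end{cor}
\begin{proof}
An element of $K$ is integral over a finitely generated subring if it
is bounded by $1$ in every non-archimedean absolute value which is
bounded by $1$ on that subring. For such an absolute value, $m$
vanishes on $[0,h+\min_\al d_\al]$ in the case of $R_0$. It vanishes on
$[0,N]$ in the case of $A_N$, by convexity. So integrality follows from
Lemma \ref{growth}. Since $K$ has transcendence degree $3r$, the $3r$
elements are independent. Thus $A_N$ is a normal noetherian domain of
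characteristic zero, and its integral closure in the finite extension
$K$ is a finite module.
\end{proof}

\subsection{Zeros of solutions}
Given a prime ideal $\p$, let $V_\al$ be the union of the supports of
those variables $Q_\al(\sigma)$ which lie in $\p$. For $\tau\in\Z_\al$
we have $\tau\in V_\al$ if and only if $Q_\al(\tau)\in\p$. Similarly,
$M_\al(\tau)\in\p$ if and only if $\tau\in V_\be$ for some $\be\sim\al$.
For a connected subdiagram $J\subset I$, let $\partial J$ be the set of
its neighbors outside $J$, and let $C_J$ be the corresponding submatrix
of $C$.

The following lemma holds in any ring which contains the terms of the
relations used in its proof.

\begin{lemma}\label{boundary}
{\rm(a)} If $\tau$ is a boundary point of $V_\al$, then
$\tau\in\Z_\al$, $Q_\al(\tau)\notin\p$,
$Q_\al(\tau)^2+y_\al M_\al(\tau)\in\p$, and $\tau\notin V_\be$ for all
$\be\sim\al$.

{\rm(b)} If $\tau$ is a boundary point of $V_\al$ for all $\al\in J$,
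then in the residue field of $\p$ each $Q_\al(\tau)^{\det C_J}$
$(\al\in J)$ is, up to sign, a Laurent monomial in the $y_\ga$
$(\ga\in J)$ and the variables at $\partial J$ whose support contains
$\tau$.
\end{lemma}
\begin{proof}
A boundary point is not in $V_\al$, and it is an endpoint of the support
of a variable in $\p$. So $Q_\al(\tau)\notin\p$, while the left hand
side of $E_\al(\tau)$ lies in $\p$. This gives (a). In (b), the relations
$Q_\al(\tau)^2\equiv-y_\al M_\al(\tau)$ express each product
$\prod_{\ga\in J}Q_\ga(\tau)^{C_{\al\ga}}$ as a monomial of the stated
kind. Now apply the adjugate matrix of $C_J$ to the exponents.
\end{proof}

Let $\p$ be a prime of $R$ and $\al\sim\be$. By (a), a connected
component of $V_\al$ and one of $V_\be$ are either equal or disjoint.
The zeros are therefore arranged in rectangles.

\begin{defn}
A {\em window} of $\p$ is a set $J\times(a,b)$, with
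$-\infty\le a<b\le\infty$, where $J$ is a maximal connected subdiagram
such that $(a,b)$ is a component of $V_\al$ for all $\al\in J$.
\end{defn}

If $J\times(a,b)$ is a window, then $V_\be$ does not meet $(a,b)$ for
$\be\in\partial J$. In type $A$ the windows are the square blocks of the
Pad\'e table \cite{Gragg}, or the windows of a number wall
\cite{Lunnon}, from which we borrow the name. Strings of zeros of
$Q$-systems in other types are considered in \cite[Section 5]{Lee}.

We next show that the recursion can be continued across a window. Say
that a connected subdiagram $J$ {\em opens at $a$} modulo $\p$ if
$$a\in\Z_\ga,\quad Q_\ga(a)\notin\p,\quad Q_\ga(a+d_\ga)\in\p\qquad(\ga\in J),$$
and no variable of $\bx(a)$ at a node of $\partial J$ lies in $\p$.

\begin{lemma}\label{crossing}
For each connected $J$ there is a number $\ell_J\in(0,\infty]$, which
depends only on $C_J$ and $(t_\ga)_{\ga\in J}$, with the following
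properties. If it is finite, it lies in $\Z_\ga$ for all $\ga\in J$.
Let $\al\in J$ and $\tau\in\Z_\al$ with $a<\tau\le a+\ell_J$. Let
$B\subset K$ be a ring containing the $y^{\pm1}$, the variables whose
support meets $(a,\tau)$, and the $Q_\ga(a-d_\ga)$ for $\ga\in J$. If
$J$ opens at $a$ modulo a prime $\p$ of $B$, then:
\begin{enumerate}
\item[(i)] $Q_\al(\tau+d_\al)\in B_\p$;
\item[(ii)] if $\tau<a+\ell_J$, then $Q_\al(\tau)$ lies in the ideal of
$B_\p$ generated by the $Q_\ga(a+d_\ga)$, $\ga\in J$;
\item[(iii)] if $\tau=a+\ell_J$, then $Q_\al(\tau)\notin\p$.
\end{enumerate}
The same statements hold with the direction of time reversed.
\end{lemma}
\begin{proof}
We work first with a universal system on $J\cup\partial J$. For
$\be\in\partial J$, let $M'_\be(\sigma)$ be the factor of $M_\be(\sigma)$
which comes from $J$. The system consists of $E_\ga(\sigma)$ for
$\ga\in J$ and $\sigma\ge a$, together with
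\begin{equation}\label{frame}
Q_\be(\sigma+d_\be)Q_\be(\sigma-d_\be)=Q_\be(\sigma)^2+v_\be(\sigma)M'_\be(\sigma)
\qquad(\be\in\partial J,\ \sigma>a),
\end{equation}
where the $v_\be(\sigma)$ are indeterminates. As {\em coordinates} we
take the further indeterminates $Q_\ga(a)$ and $Q_\ga(a\pm d_\ga)$ for
$\ga\in J$, and the variables of $\bx(a)$ at $\partial J$. The
coefficient $y_\ga$ is defined by $E_\ga(a)$. The evolution is
birational, so no variable is zero.

In the polynomial ring in the coordinates over $\Z[v]$, invert the
$Q_\ga(a)$ and the coordinates at $\partial J$. Then invert all elements
congruent to $1$ modulo the ideal generated by the $Q_\ga(a+d_\ga)$,
$\ga\in J$. Call the resulting ring $S$ and this ideal $\fa$. The ring
$S$ is factorial, $\fa$ is prime, and an element which is invertible
modulo $\fa$ is invertible. In particular the $y_\ga$ are units.

\smallskip
{\em Step 1.} Let $\pi$ be a prime element of $S$, and put
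$Y_\ga=y_\ga M_\ga(\sigma)/Q_\ga(\sigma)^2$ for some time $\sigma\ge a$.
We claim that there is at most one $\ga\in J$ with $\sigma\in\Z_\ga$ and
$1+Y_\ga\in\pi S_{(\pi)}$.

Take differentials over $\Z[v]$, and consider the form of top degree
$$
\varpi=\bigwedge_{\ga\in J}\dlog y_\ga\ \wedge\bigwedge_{x\in\bx(\sigma)}\dlog x ,
$$
where $\bx(\sigma)$ is restricted to $J\cup\partial J$. Up to sign it is
independent of $\sigma$, because each relation replaces some $x$ by
$f/x$ with $f$ independent of $x$. Compute it at $\sigma=a$. The
derivative of $\log y_\ga$ with respect to $Q_\ga(a-d_\ga)$ is a unit
times $Q_\ga(a+d_\ga)$, and no other factor involves this coordinate. So
$\varpi$ is a unit times the product of the differentials of the
coordinates.

Let $\Omega$ be the free $S_{(\pi)}$-module on these differentials, and
let $\Omega'=\Omega+S_{(\pi)}\dlog\pi$. Every $\dlog f$ lies in
$\Omega'$, and a product of top degree of elements of $\Omega'$ has at
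most a simple pole at $\pi$. If $1+Y_\ga\in\pi S_{(\pi)}$, then
$\dlog Y_\ga\in\pi\Omega'$. Replacing $y_\ga$ by $Y_\ga$ does not change
$\varpi$. Two such nodes would therefore make $\varpi$ vanish at $\pi$,
which proves the claim.

\smallskip
{\em Step 2.} Let $b>a$ be the first time at which some variable
$Q_\ga(b)$ with $\ga\in J$ is not in $\fa$, or $b=\infty$ if there is no
such time. We show by induction on $\tau\le b$ that the variables
produced by the relations at time $\tau$ lie in $S$. This is clear for
$\tau=a$.

Let $\tau>a$. Modulo $\fa$ we have $(a,\tau)\subset V_\ga$ for
$\ga\in J$, so $M'_\be(\sigma)\in\fa$ for $a<\sigma<\tau$. By
\eqref{frame}, all the variables at $\partial J$ produced before time
$\tau$ are units. Hence those produced at time $\tau$ lie in $S$.

Now let $\al\in J$ with $\tau\in\Z_\al$, and put $d=d_\al$ and
$\theta=\tau-d$. Abbreviate $Q_\al(\theta+jd)$ by $Q_j$,
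$M_\al(\theta+jd)$ by $M_j$, and $y_\al$ by $y$. We must show that
$Q_2\in S_{(\pi)}$ for each prime element $\pi$ dividing $Q_0$. If there
is such a $\pi$, then $\theta-d\ge a$, since $Q_\al(a)$ is a unit.

Form the sets $V_\ga$ modulo $\pi$. Suppose that $V_\ga$ meets
$(\theta-d,\theta+d)$ for some $\ga\sim\al$. Then $\ga\in J$, and
neither $V_\al$ nor $V_\ga$ contains $a$. By Lemma \ref{boundary}(a),
their components through a common point have the same left endpoint
$\sigma\in[a,\tau)$, and at that time $\pi$ divides both $1+Y_\al$ and
$1+Y_\ga$. This contradicts Step 1. So every variable at a neighbor of
$\al$ whose support meets $(\theta-d,\theta+d)$ is a unit of
$S_{(\pi)}$. Thus $M_{-1}$ and $M_0$ are units, and so is $Q_{-1}$ by
$E_\al(\theta)$.

Taking the second difference of the interpolated variables gives
$$
\frac{M_{-1}M_1}{M_0^2}=\prod_{\ga\sim\al}\ \prod_{\substack{\sigma\in\Z_\ga\\|\sigma-\theta|<d}}
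\left(\frac{Q_\ga(\sigma+d_\ga)Q_\ga(\sigma-d_\ga)}{Q_\ga(\sigma)^2}\right)^{|C_{\al\ga}|(d-|\sigma-\theta|)/d_\ga}.
$$
The exponents are integers. This is clear if $d_\ga\le d$, and otherwise
$\sigma=\theta$ and the exponent is $1$. The monomial in the relation at
$(\ga,\sigma)$ is divisible by $Q_0$, so each factor is congruent to $1$
modulo $Q_0S_{(\pi)}$. Thus $M_{-1}M_1\equiv M_0^2$. Also
$Q_{-1}Q_1\equiv yM_0$. As in the proof of the Laurent phenomenon
\cite{FZ}, we obtain
$$
Q_{-1}^2M_{-1}(Q_1^2+yM_1)\equiv yM_0^2(Q_{-1}^2+yM_{-1})=yM_0^2\,Q_{-2}Q_0\equiv0 .
$$
Hence $Q_2=(Q_1^2+yM_1)/Q_0$ lies in $S_{(\pi)}$.

\smallskip
{\em Step 3.} Suppose that $b$ is finite. Modulo $\fa$, it is a boundary
point of $V_\ga$ for some $\ga\in J$. By Lemma \ref{boundary}(a) and the
connectedness of $J$, this holds for all $\ga\in J$. By Lemma
\ref{boundary}(b), the $Q_\ga(b)$ are invertible modulo $\fa$, so they
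are units of $S$.

Put $\ell_J=b-a$. Setting $v=0$, and setting the coordinates at
$\partial J$ equal to $1$, maps $S$ to the corresponding ring for the
diagram $J$ alone. This map takes variables to variables, $\fa$ into
$\fa$, and units to units. So $\ell_J$ can be computed from the system
on $J$ alone, where it is independent of $a$ by translation.

Finally, map $S$ to $B_\p$ as follows. Send the coordinates to the
variables of the same name. Send $v_\be(\sigma)$ to the monomial
$y_\be M_\be(\sigma)/M'_\be(\sigma)$ if $\sigma<\tau$, and to zero
otherwise. The map is defined because $J$ opens at $a$. By induction on
time, the variables produced before $\tau$, and those at $J$ produced at
$\tau$, go to the variables of the same name. This proves (i)--(iii).
\end{proof}

Let $t_J=\min_{\ga\in J}t_\ga$. After time is multiplied by $t_J$, the
system on $J$ alone is again one of our $Q$-systems. Let $h_J$ be its
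dual Coxeter number. In the untwisted case this is $n+1$, $2n-1$, $n+1$,
$2n-2$, $12$, $18$, $30$, $9$, $4$ for $J$ of type $A_n$, $B_n$, $C_n$,
$D_n$, $E_6$, $E_7$, $E_8$, $F_4$, $G_2$. In the twisted case it is the
Coxeter number of $J$. In all cases $h_J\le h$.

\begin{lemma}\label{length}
We have $\ell_J=h_J/t_J$. In particular $\ell_J\le h$. Moreover
$\kappa Q_\al(\tau)=0$ for $-h<\tau<0$, and $\kappa Q_\al(-h)=\pm1$.
\end{lemma}
\begin{proof}
It suffices to treat $J=I$. Write $\ell=\ell_I$. Apply Lemma
\ref{crossing}, with time reversed, to the kernel of $\kappa$. It shows
that $\kappa Q_\al(\tau)=0$ for $-\ell<\tau<0$. The sum \eqref{expsum}
cannot vanish for all $k<0$, so $\ell$ is finite by Lemma \ref{general}.
It is an integer, since some $t_\al$ is $1$. The elements
$\zeta_\al=\kappa Q_\al(-\ell)$ are nonzero and satisfy
$\prod_\be\zeta_\be^{C_{\al\be}}=1$, so they are equal to $\pm1$.

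The homomorphism $\kappa'$ with
$\kappa'Q_\al(\tau)=\zeta_\al\,\kappa Q_\al(-\ell-\tau)$ sends
$Q_\al(0)$ to $1$ and $Q_\al(-d_\al)$ to $0$. It is therefore $\kappa$
followed by a substitution for the $z_\al$. Since $\Z[P]$ is integral
over $\Z[z]$, we have $\kappa'=\phi\kappa$ for some homomorphism $\phi$
from $\Z[P]$ to an algebraic closure of $\Q(P)$.

On this field choose a non-archimedean absolute value for which
$\xi(\mu)=\log|e^\mu|$ is positive on all simple roots. By
\eqref{expsum} and \eqref{extreme}, for every $\al$ and all large $k$,
$$\log|\kappa'Q_\al(k)|=(k+\ell-h)\,\xi(\la_{\al^*}).$$
Hence $\xi'(\mu)=\log|\phi(e^\mu)|$ is not identically zero. Composing
$\phi$ with an element of $W$, we may assume that $\xi'$ is dominant.
Choose $\al$ with $\xi'(\al)>0$. By Theorem \ref{demazure}, the term
$\phi(e^{k\la_\al})$ is strictly the largest in $\phi\kappa Q_\al(k)$.
So $\log|\kappa'Q_\al(k)|=k\,\xi'(\la_\al)$. Comparing the two formulas
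gives $\ell=h$.
\end{proof}

\begin{thm}\label{windows}
Every window $J\times(a,b)$ of every prime ideal of $R$ is finite, and
$b-a=h_J/t_J$.
\end{thm}
\begin{proof}
If $a$ is finite, then $J$ opens at $a$, and the claim follows from
Lemmas \ref{crossing} and \ref{length}. The same holds if $b$ is finite.

Suppose that $\p$ has the window $J\times(-\infty,\infty)$. Then $\p$
contains all the variables at $J$ and none at $\partial J$. By Corollary
\ref{integral} and the going-down theorem, there is a prime
$\q\subset\p$ such that $\q\cap A_N$ is generated by the $Q_\al(0)$,
$\al\in J$. It has a window $J\times(a',b')$ with $a'<0<b'$, and
$b'\le N$ because $Q_\al(N)\notin\q$. Apply Lemma \ref{boundary}(b) to
$\q$ at the time $b'$. None of the factors of the resulting monomial
lies in $\p$. Hence $Q_\al(b')\notin\p$ for $\al\in J$, a contradiction.
\end{proof}

\subsection{Polynomiality without boundary conditions}

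\begin{lemma}\label{generation}
We have $R=R_0$.
\end{lemma}
\begin{proof}
It suffices to show that $R$ lies in the localization $O$ of $R_0$ at
any given prime. By Corollary \ref{integral}, there is a prime $\p$ of
$R$ lying over the given one. An element of $O\cap R$ outside $\p$ is a
unit of $O$. So $B_{\p\cap B}\subset O$ for every subring $B$ of
$O\cap R$.

We show by induction on $\tau>h$ that $Q_\al(\tau+d_\al)\in O$ whenever
$\tau\in\Z_\al$. We may assume that $O$ contains all the variables whose
support meets $(0,\tau)$. If $Q_\al(\tau-d_\al)\notin\p$, we use
$E_\al(\tau)$. Otherwise $(\al,\tau-d_\al)$ lies in a window
$J\times(a,b)$ with $b\ge\tau$. By Theorem \ref{windows},
$a\ge\tau-h>0$. Hence $a-d_\ga\ge0$, so that $Q_\ga(a-d_\ga)\in O$ for
$\ga\in J$. Now Lemma \ref{crossing}(i) applies.

Thus $O$ contains all the variables at non-negative times. The same
induction with time reversed gives $Q_\al(\tau-d_\al)\in O$ for all
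$\tau\le0$.
\end{proof}

\begin{lemma}\label{smooth}
The ring $R$ is smooth over $\Z$.
\end{lemma}
\begin{proof}
The ring $R$ is a finitely generated domain of characteristic zero, so
it is flat over $\Z$, with fibers of pure dimension $3r$. It suffices to
find, for each prime $\p$, a set of $3r$ elements such that a derivation
$D$ from $R$ to the residue field of $\p$ which kills them is zero. We
choose three elements for each node $\al$:
\begin{enumerate}
\item if $(\al,0)$ lies in a window $J\times(a,b)$, take $Q_\al(a)$ and
$Q_\al(a\pm d_\al)$;
\item if $0\notin V_\al$ and $M_\al(0)\in\p$, take $y_\al$, $Q_\al(0)$
and $Q_\al(-d_\al)$;
\item otherwise, take $Q_\al(0)$ and $Q_\al(\pm d_\al)$.
\end{enumerate}

Consider a window $J\times(a,b)$ with $a<0<b$. By Lemma
\ref{crossing}(ii), $D$ kills the variables in the window and all their
multiples. A node $\be\in\partial J$ is of the second kind, and $D$
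kills $y_\be M_\be(\sigma)$ for $a<\sigma<b$. The variables at $\be$
whose support meets $(a,b)$ are not in $\p$. Starting from $Q_\be(0)$
and $Q_\be(-d_\be)$, the relations $E_\be(\sigma)$ show that $D$ kills
all of them. Then $E_\al(a)$ gives $Dy_\al=0$ for $\al\in J$. For a node
of the third kind, $E_\al(0)$ gives $Dy_\al=0$. So $D$ kills $y_\al$,
$Q_\al(0)$ and $Q_\al(-d_\al)$ for all $\al$.

We now show by descending induction on $\tau<0$ that $D$ kills
$Q_\al(\tau-d_\al)$. If $Q_\al(\tau+d_\al)\notin\p$, this follows from
$E_\al(\tau)$. Otherwise $(\al,\tau+d_\al)$ lies in a window
$J\times(a,b)$ with $a\le\tau$. If $b>0$, then $Q_\al(\tau-d_\al)$ is
either in this window or one of the chosen elements. If $b\le0$, we use
Lemma \ref{crossing}(i) with time reversed, and need only check that $D$
kills $Q_\ga(b+d_\ga)$ for $\ga\in J$. For $b<0$ this is known by
induction. For $b=0$ the node $\ga$ is of the third kind, by Lemma
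\ref{boundary}(a).

By Lemma \ref{generation} and translation, the variables at negative
times generate $R$ over $\Z[y^{\pm1}]$. Hence $D=0$.
\end{proof}

We can now prove the main theorem.

\begin{thm}\label{main}
Consider the $Q$-system of any simple Lie algebra, or any twisted
$Q$-system not of type $A_{2r}^{(2)}$.
\begin{enumerate}
\item Every element of the upper cluster algebra, and in particular
every cluster variable, is a polynomial with integer coefficients in
$$\tQ_{\al,k},\qquad \al\in I_r,\quad 0\le k\le t_\al h^\vee+1.$$
\item None of the $r$ variables $\tQ_{\al,t_\al h^\vee+1}$ can be
omitted, even if complex coefficients are allowed.
\item For an integer $N\ge1$, $\cU$ is a finite module over
$\Z[\tQ_{\al,0},\tQ_{\al,t_\al N}:\al\in I_r]$ if and only if
$N>h^\vee$. In that case it is a free module.
\end{enumerate}
\end{thm}
\begin{proof}
Let $N>h$. By Corollary \ref{integral} and Lemma \ref{smooth},
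$A_N\subset R$ is a finite extension of regular domains, so it is flat
\cite[Theorem 23.1]{Mat}. Extend scalars as in \eqref{rescale} and set
$\ep_\al=1$. This shows that $R^+$ is finite and flat over the
polynomial ring $\Z[\tQ_\al(0),\tQ_\al(N):\al\in I]$. By the
Quillen--Suslin theorem it is free.

Take $N$ even, and let $f_n=\prod_\al\tQ_\al(n)$. Since $f_0$ and $f_N$
are coprime in the polynomial ring, freeness and Lemma \ref{chart} give
$$\cU\subset R^+[f_0^{-1}]\cap R^+[f_N^{-1}]=R^+ .$$
Hence $R^+=\cA=\cU$. By Lemma \ref{generation} and \eqref{rescale},
$R^+$ is generated by the variables listed in (1). This proves (1), and
also (3) for $N>h$.

Now translate time by $-h$, rescale by roots of unity to pass from
$y_\al=1$ to $y_\al=-1$, and apply $\kappa$. This gives a surjection
$\cU\otimes\C\to\C[z]$. By Lemma \ref{length} it sends $\tQ_{\al,k}$ to
a constant for $0\le k\le t_\al h$. It sends $\tQ_{\al,t_\al h+1}$ to a
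nonzero multiple of $z_\al$. This proves (2), and shows that $\cU$ is
not finite over the ring in (3) when $N\le h$.
\end{proof}

For example, for $\mathfrak{sl}_3$ the mutation of $\tQ_{1,2}$ in the
cluster $(\tQ_{1,1},\tQ_{1,2},\tQ_{2,2},\tQ_{2,3})$ is not a relation of
the $Q$-system. It produces the cluster variable
$$
\frac{\tQ_{1,1}^2\tQ_{2,3}+\tQ_{2,2}^2}{\tQ_{1,2}}=\tQ_{1,0}\tQ_{2,3}-1 .
$$

By Lemma \ref{generation} and \eqref{rescale}, the same range of
variables generates $R^-$. So if a solution of the usual $Q$-system in a
field has no zero terms, and its values for $0\le k\le t_\al h^\vee+1$
lie in some subring, then all of its values lie in that subring.

\begin{remark}
The theorem has no analog outside finite type. Let $C$ be an
indecomposable generalized Cartan matrix which is not of finite type,
and take $t_\al=y_\al=1$ in \eqref{Qsys}. There is a positive vector $u$
with $Cu\le0$. Give $\tQ_{\al,0}$ degree $0$ and $\tQ_{\al,1}$ degree
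$u_\al$. The recursion involves no subtraction, so by induction the
lowest degree of $\tQ_{\al,k}$ is $ku_\al$ for all $k\ge-1$. Thus
$\tQ_{\al,-1}$ is not a polynomial in the variables with $k\ge0$. By
translation, no finite set of the $\tQ_{\al,k}$ generates the others.
\end{remark}

\section{Conclusions}
We have shown that the cluster algebra of a $Q$-system is generated by
the solutions of the system over $h^\vee$ units of time. The
Kirillov--Reshetikhin boundary condition plays two roles. It is the
specialization under which this statement becomes the strong Laurent
phenomenon, and it produces the longest window of zeros, which is why
the bound cannot be improved.

We have not found the relations among the generators, or explicit
formulas for the polynomials in Theorem \ref{main}. The proof uses
commutative algebra throughout, and it leaves open whether the same
variables generate the quantum cluster algebra.

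\end{document}
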